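# Removable cycles in permutation graphs: proofs of conjectures of Goddyn and of Fleischner and Jackson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Goddyn's conjecture that the Petersen graph is the only cycle permutation graph without a removable cycle. The cycle can be chosen to avoid any prescribed edge of the matching. We deduce the conjecture of Fleischner and Jackson that the weighted Petersen graph is the only minimal contra pair for faithful cycle covers. This was previously known only under the Hamilton weight conjecture. The proof also covers every perfect matching of every cyclically 5-edge-connected cubic graph.

## 1. Introduction

Graphs may have parallel edges. A *pair* is a connected bridgeless cubic graph $G$ with a perfect matching $M$. Edges of $M$ are *heavy*, and the other edges are *light*. The ends of a heavy edge are *mates*. We call $G$ a *cycle permutation graph* if its light edges form two chordless cycles.

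For an alternating cycle $C$, let $G\setminus C$ be obtained by deleting the light edges of $C$. The cycle is *removable* if $G\setminus C$ is 2-edge-connected. As degrees are at most three, this is the same as being 2-connected.

Goddyn conjectured that the Petersen graph is the only cycle permutation graph with no removable cycle ([3]; see also [2, Section 4]).

The second conjecture concerns a bridgeless cubic graph $G$ with a weight $w:E(G)\to\{1,2\}$ for which every cut has even weight. A *faithful cover* is a family of cycles covering each edge $g$ exactly $w(g)$ times. Following Zhang [8], $(G,w)$ is a *minimal contra pair* if:

- it has no faithful cover;
- $(G-a,w)$ has a faithful cover for every edge $a$ of weight 2;
- deleting the weight-1 edges of any cycle creates a bridge.

Fleischner and Jackson conjectured in 1988 that $G$ must then be the Petersen graph (see [8]).

**Previous results.** Alspach, Goddyn and Zhang [1] proved that a minimal contra pair has a Petersen minor. Lai and Zhang [6] showed that permutation graphs satisfying a minimality condition contain many Petersen subdivisions. Zhang [8] proved the Fleischner–Jackson conjecture assuming the Hamilton weight conjecture.

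Goddyn's conjecture was known for 3-edge-colourable graphs [1, 2]. It was verified by computer up to 36 vertices in [2]. Goedgebeur, Renders and Van Overberghe [4] generated all permutation snarks up to 46 vertices and gave further evidence for it.

**New results.** We prove both conjectures.

**Theorem 1.** *Let $(G,M)$ be a cycle permutation graph other than the Petersen graph. For every $a\in M$ there is a removable cycle avoiding $a$.*

**Theorem 2.** *The only minimal contra pair is the Petersen graph with weight 2 on a perfect matching.*

Both follow from a more general theorem. A vertex set is *small* if it is left by exactly two edges, or by exactly three edges of which exactly one is heavy. A pair of order at least four is *prime* if every small set, or its complement, is a single vertex. Prime pairs are simple and 3-edge-connected. Cyclically 4-edge-connected pairs of order at least four are prime.

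Let $K$ be the graph consisting of

- the light 5-cycle $vprsq$,
- the light path $q'p's'$,
- the heavy edges $pp'$, $qq'$, $ss'$.

It is the Petersen graph minus the ends of a light edge. Copies of $K$ must respect the two edge types.

**Theorem 3.** *Let $(G,M)$ be prime and let $a\in M$. Suppose that every copy of $K$ contains an end of $a$. Then $G$ has a removable cycle avoiding $a$, unless $G$ is $K_4$ or the Petersen graph.*

The hypothesis holds for all $M$ and $a$ when $G$ is cyclically 5-edge-connected. We do not decide whether the condition on $K$ can be dropped in general.

**Method.** Kaiser, Sereni and Yilma [5] fix one matching edge and record how the others cross. They then either reduce the graph using twins or recognise a Petersen configuration. Part of our proof resembles this scheme. Our twins are heavy edges that are consecutive on two alternating Hamilton cycles. Reducing them forces a ladder structure, whose crossing pattern gives either a removable cycle or the Petersen graph itself.

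We also use the cycle chains of Seymour [7] and of [1]. Ladders appear in Zhang's conditional proof [8]. The new ingredient that closes the induction is Proposition 4 below. The proof is self-contained and uses no computation.

## 2. The induction

In $G\setminus C$ the two ends of a heavy edge have equal degree. Contracting the heavy edges therefore gives a graph with all degrees even, so no light edge is a bridge. It follows that

> every bridge of $G\setminus C$ is a heavy edge not on $C$.

We use this throughout.

An *obstruction* is a light digon, a triangle containing a heavy edge, or a copy of $K$. A prime pair of order at least six has no obstruction of the first two kinds.

**Proposition 4.** *Suppose that some edges of a pair $G$ are marked, and that every obstruction contains a marked edge. Let $e$ be a marked light edge. Then there is an alternating cycle $C$ avoiding $e$ such that $G\setminus C$ is connected and each side of each bridge of $G\setminus C$ contains a marked edge.*

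We call such a cycle *safe*. A side of a bridge is *bad* if it contains no marked edge.

Let $A(n)$ and $B(n)$ be Theorem 3 and Proposition 4 for order $n$. Section 3 derives $B(n)$ from $A(\le n)$ and $B(<n)$. Section 4 derives $A(n)$ from $A(<n)$ and $B(<n)$. Together they prove both statements.

**Lemma 5.** *Assume $A(\le n)$. Let $G$ be a pair of order at most $n$, and let $U$ be a small set with $|U|\ge2$. If $G[U]$ contains no obstruction, then it contains a removable cycle of $G$.*

*Proof.* Take $U$ minimal. If $|U|=2$, then $G[U]$ is an alternating digon, which is removable.

Otherwise $U$ is left by three edges. Indeed, if it were left by two, deleting from $U$ the end of one of them would give a smaller small set. Contract $V(G)-U$ to a vertex $x$. By minimality the resulting pair $G'$ is prime. It is neither $K_4$ nor the Petersen graph, since $G[U]$ has no obstruction.

Theorem 3 gives a removable cycle $C$ of $G'$ avoiding the heavy edge at $x$. The graph $G\setminus C$ is obtained by gluing the 2-connected graphs $G'\setminus C$ and $G/U$ along a 3-edge-cut. So it is 2-edge-connected. ∎

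## 3. Proof of $B(n)$

The case $n=2$ is immediate. Let $n>2$, and suppose that there is no safe cycle.

Let $x$ be an end of $e$. If $G-x$ has no obstruction, Lemma 5 gives a safe cycle. Hence some obstruction does not contain $e$. We will replace it, or a slightly larger subgraph $H$, by something smaller.

### 3.1 Tools

Fix a subgraph $H$ not containing $e$. Call a subgraph $F$ *anchored* if every nonempty set $W\subseteq V(F)-V(H)$ either is left by at least two edges of $F$, or is left by one edge of $F$ and spans a marked edge of $F$. The first three facts below follow directly from this definition.

**(T1)** A union of anchored subgraphs is anchored. A path with both ends in $H$ is anchored.

**(T2)** Suppose that $G\setminus C$ is anchored, and that $H\setminus C$ is connected and contains a marked edge. Then $G\setminus C$ is connected, and any bridge with a bad side lies in $H$.

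**(T3)** Replace $H$ by a smaller piece, adding marks only at that piece. If $C'$ is safe in the new pair and $C$ agrees with $C'$ outside $H$, then $G\setminus C$ is anchored.

We also apply induction to smaller auxiliary pairs $J$ with $V(J)\subseteq V(G)$. The heavy edges of $J$ will be unmarked heavy edges of $G$. Each light edge of $J$ will be either an unmarked light edge of $G$ or *long*. A long edge replaces two light edges of $G$ leaving $V(J)$, typically the end edges of a suppressed path.

Every obstruction of such a pair $J$ contains a long edge. Marking the long edges and using $B(<n)$ gives:

**(T4)** For any long edge $g$, there is an alternating cycle of $J$ avoiding $g$ with the following property. If a cycle $C$ of $G$ agrees with it at $V(J)$, then every nonempty $W\subseteq V(J)$ is left by at least two edges of $G\setminus C$.

Indeed, after the deletion in $J$, the set $W$ is left by two edges or spans a long edge.

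### 3.2 Digons and triangles

**A light digon $H$.** Replace the digon and its two incident heavy edges by one marked heavy edge. The hypothesis of Proposition 4 is preserved. Take a safe cycle by induction, and lift it so that a marked edge of the digon survives. The lift is safe by (T2) and (T3).

**A triangle $x_0x_1x_2$ with $x_1x_2$ heavy.** Let $g_i$ be the light edge leaving the triangle at $x_i$, for $i=1,2$. Contract the triangle to a vertex $x$. Mark $g_2$ if $x_0x_1$ or $x_1x_2$ is marked. Mark $g_1$ if $x_0x_2$ or $x_1x_2$ is marked.

A cycle through $g_1$ lifts along $x_0x_2x_1$ and leaves the path $x_0x_1x_2$. The case of $g_2$ is symmetric. So every new mark that survives is matched by a surviving marked edge of the triangle, and safe cycles lift to safe cycles.

We are therefore done unless the contracted pair has an unmarked obstruction $Z$. Such an obstruction contains $x$. By symmetry we may assume that $x_0x_1$ is the only marked edge of the triangle, and that $Z$ contains $g_1$ and the heavy edge at $x$, but not $g_2$. In particular $Z$ is not a digon.

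Suppose that $Z$ is a triangle $y_0xy_1$, with $xy_1$ heavy. Let $H$ be the corresponding five-vertex subgraph of $G$. Contract $H$ to a vertex and mark both light edges at that vertex. Induction gives a safe cycle.

If this cycle uses the new vertex, lift it along $y_0x_1x_2$ or $y_0x_1x_2x_0y_1$. In every case $H\setminus C$ is connected and contains $x_0x_1$. The only possible bridge of $G\setminus C$ in $H$ is $x_0y_1$, which then separates the marked triangle from $e$. So $C$ is safe.

Suppose that $Z$ is a copy of $K$. By symmetry $x=s'$. Then $G$ contains the graph $K^+$ obtained by expanding $s'$ into $x_0x_1x_2$, with $sx_0$ heavy and $p'x_1$ light. The only marked edge of $K^+$ is $x_0x_1$.

### 3.3 The subgraphs $K$ and $K^+$

It remains to treat a subgraph $H\in\{K,K^+\}$ not containing $e$. Let $\tau$ be a marked edge of $H$.

The *terminals* of $H$ are $r,v$, whose outside edges are heavy, and $q',s'$, whose outside edges are light. In $K^+$ we use the name $s'$ for the terminal $x_2$. The graph $K$ has the symmetry
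$$r\leftrightarrow v,\qquad q\leftrightarrow s,\qquad q'\leftrightarrow s'.$$
Write $O$ for the cycle $vpp'q'q$ and $r^*$ for the mate of $r$.

Replace $H$ by a light edge $\alpha\beta$. Attach the outside edges of $r,s'$ to $\alpha$, and those of $v,q'$ to $\beta$. Mark all edges at $\alpha$ and $\beta$. By induction the new pair has a safe cycle.

If this cycle misses $\alpha$ and $\beta$, it is safe in $G$, since $H$ is 2-edge-connected. Otherwise it gives one or two alternating paths outside $H$ that join terminals and avoid $e$. By (T3), deleting their light edges leaves $G$ anchored. There are three cases.

#### Case 1: one path, from $r$ to $s'$ or from $v$ to $q'$

For $H=K$, by symmetry the ends are $r,s'$. Close the path along $rss'$ or $rpp'q'qss'$. These routes have no light edge in common, so one of them spares $\tau$. Each heavy edge of $H$ then lies on $C$ or on a cycle of $H\setminus C$. By (T2), $C$ is safe.

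For $H=K^+$, close the path along $rpp'x_1x_2$ or $vqq'$, as appropriate. The only possible bridge of $G\setminus C$ in $H$ is $sx_0$, which then separates the marked triangle from $e$. Again $C$ is safe.

#### Case 2: two paths

For $H=K^+$, use both routes from Case 1. The same check shows that the resulting cycle is safe.

Let $H=K$. If $\tau$ lies on the cycle $p'q'qss'$, use the routes $rss'$ and $vqq'$. The only bridge in $H$ is $pp'$, which separates $\tau$ from $e$. So by symmetry we may assume that $\tau\in\{vp,vq,pp'\}$.

If the paths join $r$ to $v$ and $q'$ to $s'$, discard the first and close the second along $q'qss'$. This cycle is safe by (T2).

We are left with a path $L$ from $r$ to $q'$ and a path $R$ from $v$ to $s'$. Let $C_1$ be $L$ closed along $rpp's'sqq'$. Then $H\setminus C_1$ consists of $O$ and the path $rss'$. These are joined by $R$, so $G\setminus C_1$ is connected.

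Since $C_1$ is not safe, there is a bad side, with vertex set $U$. It misses $O$, which contains $\tau$. By anchoring it meets $H$, so it contains $r,s,s'$. Its bridge $b$ therefore lies on $R$. This bridge is not the heavy edge at $v$, since otherwise the bad side would contain $e$. Let $z$ be the end of $b$ in $U$.

Let $X$ be the anchored graph obtained from $G$ by deleting the light edges of $L$ and $R$. In $X$, the set $U-V(H)$ spans no marked edge and is left only by $rr^*$ and $b$. Hence
$$X_0=X[U-V(H)]+r^*z$$
is 2-edge-connected, where $r^*z$ is a new edge. Its vertices of degree two lie on $L$ or on $R[z,s']$, and they include $r^*$ and $z$.

The graph
$$F=(X-U)+b+R[z,s']$$
is anchored, because the path $R[z,s']$ continues $b$ to $H$.

If $X_0$ is not a cycle, suppress its vertices of degree two. Apply (T4), avoiding the long edge that contains $r^*z$. This gives an alternating cycle $C$ inside $U-V(H)$ with no marked edge. The anchored graph $F\cup L$ survives in $G\setminus C$, and it covers every vertex outside $H$ not covered by (T4). So $G\setminus C$ is anchored. As $H$ is intact, $C$ is safe.

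If $X_0$ is a cycle, then $rr^*$, the path $X_0-r^*z$ and $R[z,v]$ form an alternating path from $r$ to $v$ avoiding $e$. Deleting its light edges leaves $G$ anchored, since $F\cup L$ survives and covers every vertex outside $H$. We are then in Case 3.

#### Case 3: one path $D$, from $r$ to $v$

In $K$ there are two ways to close $D$ to a cycle $C$. Each leaves a left path and a right path, joined by a heavy edge $b$.

| route | left path | right path | $b$ |
|---|---|---|---|
| $rss'p'pv$ | $rpp'q'$ | $vqss'$ | $qq'$ |
| $rpp'q'qv$ | $rsqq'$ | $vpp's'$ | $ss'$ |

Choose a route that leaves $\tau$ on one of the two paths. By symmetry we may assume it is the right path. In $K^+$ use the first route, passing through the triangle along $x_0x_2x_1$. Then $\tau$ is again on the right path.

By (T2), $b$ is a bridge whose left side is bad. Let $U$ be the vertex set of this side, and put $F=(G\setminus C)-U$. The graph $F$ is connected and anchored. The graph $(G\setminus C)[U]$ is 2-edge-connected, again by (T2).

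Suppose that $(G\setminus C)[U]$ is not a cycle. Suppress its vertices of degree two and apply (T4), avoiding the long edge that contains the left path. The resulting cycle leaves $H$ and the anchored graph $F\cup D$ intact. These cover every vertex not covered by (T4), so the cycle is safe.

Hence $(G\setminus C)[U]$ is a cycle. It consists of the left path and an unmarked alternating path $L$ from $r$ to $q'$. All inner vertices of $L$ lie on $D$. Traverse $D$ from $r$, and let $z$ be the last inner vertex of $L$ that it meets.

**Case 3a: $D[r,z]$ contains a marked edge or a vertex outside $U$.**

Let $\Pi$ be the longest initial segment of $D[r,z]$ that ends with a marked edge or at a vertex outside $U$. Let $N$ be the set of heavy edges of $D[r,z]$ after $\Pi$. Then $N$ is nonempty, and all its edges lie on $L$.

Both $D$ and $L$ define alternating Hamilton paths on $V(N)$, after suppressing the other vertices of $L$. Let the first run from $d$ to $z$. Let the second run from $l_1$ to $l_2$, with $l_1$ nearer to $r$. For $i=1,2$, let $J_i$ be the union of the two paths together with long edges $zl_i$ and $dl_{3-i}$.

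At least one $J_i$ is bridgeless. To see this, consider the side containing $z$ of a bridge of $J_i$. It is a terminal segment of the first path. It is also a proper segment of the second path that contains $l_i$, and so it misses $l_{3-i}$. If both graphs had bridges, the two sides would be nested, which is impossible.

Apply (T4) to a bridgeless $J_i$, avoiding $dl_{3-i}$. If the resulting cycle avoids $zl_i$, it lifts to a cycle $C_2$ outside $H$. Otherwise, using $D[z,v]$ and an end segment of $L$, it lifts to an alternating path from $v$ to $r$ or to $q'$. Close this path to a cycle $C_2$, using the route chosen for $C$ in the first case and Case 1 in the second. In all cases $C_2$ avoids $e$. The path $\Pi$ and the edges of $F$ outside $H$ survive.

We check that $G\setminus C_2$ is anchored. Let $W$ be a nonempty set disjoint from $H$.

- If $W$ meets $F$, use that $F$ is anchored.
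- If $W\subseteq V(N)$, use (T4).
- Otherwise $W\subseteq U$ contains an inner vertex of $\Pi$. Then $W$ is left by two edges of $\Pi$, or it is left by one and spans the marked last edge of $\Pi$.

By (T2), it only remains to check $b$ when the route of $C$ is reused. The right path contains $\tau$. The left path is attached to $\Pi$, which either contains a marked edge or leads through $F$ to the right path. So $b$ has no bad side, and $C_2$ is safe.

**Case 3b: $D[r,z]$ is unmarked and lies in $U$.**

The set $U-V(H)$ spans no marked edge. It is left by $rr^*$, by the light edge at $q'$, and by the edge of $D$ after $z$. So it is small, and by Lemma 5 it is the single vertex $r^*$. Thus $rr^*$ and $r^*q'$ are unmarked edges.

Add $r^*$ to $H$ and delete $s'$ (in $K^+$, delete the whole triangle). This gives another copy of $K$, which must contain a marked edge. Hence $H=K$, and $K-s'$ has a marked edge.

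If this edge lies on one of the two left paths in the table, the corresponding route gives a safe cycle, because $e$ is on the right of $b$. The only other edges of $K-s'$ are $vp$ and $vq$. We have proved:

> **(†)** Every copy of $K$ not containing $e$ can be labelled so that the mate of $r$ is adjacent to $q'$ and one of $vp$, $vq$ is marked.

Put $H^*=H+r^*$, and consider the cycle $C_3=r^*rpp's'sqq'$. Deleting its light edges splits $H^*$ into $O$ and the path $r^*rss'$. Both are attached to $G-H^*$, which is connected because $G/H^*$ is 2-connected. So $G\setminus C_3$ is connected, and it has a bad side $W$.

This side misses $O$, which contains a marked edge. It meets $H^*$ because $G$ is bridgeless, so it contains $r^*rss'$. Its bridge is not the heavy edge at $v$, since otherwise $W$ would contain $e$. Therefore $W-V(H^*)$ is small and spans no marked edge. By Lemma 5 it is a single vertex $y$. The edges $yr^*$ and $ys'$ are unmarked, and the mate of $y$ is not $v$.

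Now $(H^*+y)-\{v,p\}$ is a copy of $K$ not containing $e$. Its light 5-cycle is $yr^*q'p's'$, and its light path is $rsq$. In one of its two labellings, (†) requires a marked light edge at $y$. In the other, it requires the mate of $y$ to be the outside neighbour of $q$, which is $v$. Both are false. This contradiction proves $B(n)$. ∎

## 4. Proof of $A(n)$

Suppose that $n\ge6$, that $G$ is not the Petersen graph, and that no removable cycle avoids $a$.

Delete $a$ and suppress its ends. This gives a pair $P$ with two new light edges $e\ne f$. Every obstruction of $P$ contains $e$ or $f$.

A *decomposition* of a pair is a family of alternating cycles that partitions its light edges. Each heavy edge then lies on exactly two of the cycles.

### 4.1 A chain of cycles

**Lemma 6.** *The pair $P$ has a removable cycle containing $f$. Every removable cycle of $P$ containing $e$ or $f$ extends to a decomposition.*

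*Proof.* Apply Proposition 4 to $P$, marking $e$ and $f$ and avoiding $e$. If the resulting cycle also avoided $f$, it would be removable in $G$. So it contains $f$. Only one marked edge survives, so the remainder has no bridge.

For the second statement, assume by symmetry that the given cycle contains $f$. Starting from it, we maintain a family of alternating cycles with disjoint light edges and connected union $R$. We also require that the graph $X$, formed by the remaining light edges and their adjacent heavy edges, is 2-edge-connected.

If $X$ is a cycle, we are done. Otherwise suppress its vertices of degree two, which are exactly its vertices in $R$. Mark the edges so created, and mark $e$ if it is present. Proposition 4 gives an alternating cycle $C\subseteq X$ avoiding $e$.

Let $X'$ be formed by the light edges of $X$ outside $C$ and their adjacent heavy edges. Then $X'$ is connected, and each side of each of its bridges contains $e$ or a vertex of $R$.

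If $X'$ meets $R$, then $G\setminus C=X'\cup R\cup\{a\}$ is 2-edge-connected, a contradiction. So $X'$ misses $R$. Then $X'$ has no bridge, and $C$ meets $R$. Add $C$ to the family and continue. ∎

Consider any decomposition of $P$. In the intersection graph of its cycles, take a shortest path from the cycle containing $e$ to the cycle containing $f$. If this path misses some cycle, extend it to a spanning tree. A leaf of the tree outside the path is then removable in $G$ and avoids $a$.

So every decomposition is a *chain* $C_1,\dots,C_k$: we have $k\geq2$, $e\in C_1$, $f\in C_k$, and two cycles meet exactly when they are consecutive. Choose a decomposition with $k$ maximum.

### 4.2 Twin reduction

Let $Y$ be a pair decomposed into two alternating Hamilton cycles, with red and blue light edges. Its light cycles are even, so it contains no copy of $K$.

A *twin* of $Y$ is a light digon or a triangle containing a heavy edge. It has one red and one blue edge, and these join the same two heavy edges. Contracting a twin as in Section 3.2 gives another pair of the same kind.

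**Lemma 7.** *Suppose that $Y$ has order at most $n-4$ and has no decomposition into three or more cycles. Let $g$ be red and $h$ blue. Form $Y^+$ by subdividing $g$ and $h$ and joining the new vertices by a heavy edge $a^+$. Suppose that no removable cycle of $Y^+$ avoids $a^+$. Then:*

1. *$Y$ can be reduced to two vertices by repeatedly contracting twins that contain neither $g$ nor $h$.*
2. *A twin containing exactly one of $g,h$ is a triangle, and $g,h$ meet at an end of its heavy edge.*

*Proof.* Decompositions and removable cycles lift through these contractions, so the hypotheses are preserved. For (1) we may therefore assume that every twin contains $g$ or $h$.

Suppose that $Y^+$ has a small set such that it and its complement both have at least two vertices. The cut does not contain $a^+$. Otherwise $Y$ would have a bridge or a cut of two light edges, and the two Hamilton cycles rule this out. So one side avoids the ends of $a^+$. This side has no obstruction, and Lemma 5 gives a contradiction.

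Hence $Y^+$ is prime. By $A(<n)$ it is $K_4$ or the Petersen graph. In the Petersen case, $Y$ decomposes into an 8-cycle and two 4-cycles. So $Y^+=K_4$, and $Y$ has two vertices. This proves (1).

Undoing the contractions shows that $Y$ has a cut $\{g,h,m\}$ with $m$ heavy. A twin containing $h$ but not $g$ must contain $m$, so it is a triangle. Let $x$ be the common end of $h$ and $m$. If $g$ were not incident with $x$, moving $x$ across the cut would give a cut of two red edges. The blue Hamilton cycle could not cross it. The case of a twin containing $g$ is symmetric, which proves (2). ∎

### 4.3 The case $k\ge3$

For $i=1,2$, let $Y_i$ be $C_i\cup C_{i+1}$ with its vertices of degree two suppressed. Call an edge of $Y_i$

- *left* if it is $e$ or passes through a vertex of $C_{i-1}$;
- *right* if it is $f$ or passes through a vertex of $C_{i+2}$.

Left edges come from $C_i$, and right edges from $C_{i+1}$. Since $G$ is prime, every twin of $Y_i$ contains a left or a right edge.

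Lemma 7 applies to every left edge $g$ and right edge $h$. Indeed, $Y_i$ has no decomposition into three or more cycles, by the choice of $k$. A removable cycle of $Y_i^+$ avoiding $a^+$ would be removable in $G$, because $a$ and the other cycles of the chain connect $g$ to $h$.

**The first two cycles form a ladder.** Write
$$C_1=u_1w_1u_2w_2\cdots u_tw_t,$$
where each $u_iw_i$ is heavy and $e=w_tu_1$. We have $t\ge2$, since otherwise $G$ has a triangle containing a heavy edge.

By Lemma 7(1), some twin of $Y_1$ avoids $e$. Any such twin contains a right edge. By Lemma 7(2), it is the triangle $u_1w_1u_2$ or the triangle $w_{t-1}u_tw_t$. Applying Lemma 7(1) with $h$ equal to its right edge shows that both triangles occur. So $u_1u_2$ and $w_{t-1}w_t$ are right edges. We call the corresponding paths of $C_2$ the *end gaps*. Each contains a vertex of $C_3$.

Now reduce $Y_1$ while avoiding $e$ and $w_{t-1}w_t$. The first contraction must be that of $u_1w_1u_2$.

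Suppose that $u_1,w_1,\dots,u_i$ have been contracted to a vertex $x$, where $2\le i<t$. The next twin must contain $x$, as $Y_1$ has no other available twin. The light edges at $x$ are $e$ and the $C_2$-edge formerly at $w_{i-1}$. So the twin is the triangle $xw_iu_{i+1}$, and $w_{i-1}u_{i+1}$ is an edge of $Y_1$.

Thus the light edges of $C_2$ in $Y_1$ are
$$u_1u_2,\qquad w_iu_{i+2}\quad(1\le i\le t-2),\qquad w_{t-1}w_t .$$

Orient $C_2$ from $u_1$ to $w_1$, so that each of its heavy edges has a tail and a head. Call the edges $c_i=w_iu_{i+1}$ the *chords* of $C_1$. The description above gives:

> **(L)** Each chord joins two heads or two tails, and these two types alternate along $C_1-e$. A chord splits $C_2$ into two arcs. One contains all vertices that precede the chord on $C_1-e$, and the other contains all vertices that follow it. Each arc contains one end gap.

If $k=3$, then by symmetry $C_3$ has the same structure, with $f$ in place of $e$.

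**If $k\ge4$, then $Y_2=K_4$.** Since both end gaps meet $C_3$, the pair $Y_2$ has at least two left edges. It also has at least two right edges. Otherwise the vertices of $C_4,\dots,C_k$ and the end of $a$ on $f$ would form a small set, contradicting primeness.

So $Y_2$ has more than two vertices, and it has a twin. By symmetry, suppose the twin contains a right edge. By Lemma 7(2), at most one left edge lies outside the twin. So its other light edge is a left edge, and the same argument applies with left and right exchanged. It follows that the twin is a triangle $x_0x_1x_2$, and that the left and right edges are exactly the four light edges at its heavy edge $x_1x_2$.

By Lemma 7(1), another twin avoids $x_0x_1$ and $x_0x_2$. By the same reasoning it is a triangle $x_3x_1x_2$. If $Y_2$ had further vertices, they would form a set left in $G$ by only two edges. Hence $Y_2=K_4$.

In this case we call the two light edges of $C_3$ in $Y_2$ its chords. They are paths of $G$ that meet $C_4$. One joins two heads and the other joins two tails.

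**Some chord of $C_1$ crosses a chord of $C_3$ of the opposite type.** Here two chords cross if their ends alternate on $C_2$.

If $k\ge4$, the two heavy edges of $Y_2$ lie in the two end gaps. So both chords of $C_3$ cross $c_1$, and one of them has the required type.

Let $k=3$, and suppose that there is no such crossing. If $C_1$ and $C_3$ each have two heavy edges, then $C_2$ is an 8-cycle. Their two chords cross and have the same type. Then $G$ is the Petersen graph, contrary to assumption.

So by symmetry $t\ge3$. The cycle $C_2$ runs as follows:
$$w_2,\ u_2,\ \text{(near arc)},\ w_1,\ \text{(middle arc)},\ u_3,\ \text{(far arc)},\ w_2 .$$
The chord $c_1=w_1u_2$ joins heads, and $c_2=w_2u_3$ joins tails. The path $C_3-f$ meets both the near and the far arc. Take a shortest subpath from the near arc to the far arc.

Its first edge is a chord $d$ that crosses $c_1$. So $d$ joins heads and cannot cross $c_2$. It therefore ends at a head $x$ in the middle arc. The next vertex is the mate of $x$, which lies just before $x$ on $C_2$. By (L) for $C_3$, all later vertices of the subpath lie on the arc of $d$ containing this mate. That arc misses the far arc, a contradiction.

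**The crossing gives a removable cycle.** Let $c$ and $d$ be crossing chords of $C_1$ and $C_3$ of opposite types. Their ends divide $C_2$ into four arcs. Two of these begin and end with heavy edges. Together with $c$ and $d$ they form an alternating cycle $C$ avoiding $a$.

Start at the end of $a$ on $e$, and follow $C_1$ in either direction to the first end of $c$. Continue along the unused arc of $C_2$ to an end of $d$. Then follow $C_3-d$ to the other end of $a$ if $k=3$, or to a fixed vertex of $C_4$ on the other chord if $k\ge4$.

Each of these two walks is a path. Indeed, by (L), the unused arc leaves $c$ on the side opposite to the part of $C_1$ already traversed. For $k=3$ the same holds at $d$. For $k\ge4$ the arc has no inner vertex on $C_3$. Finally, $C_1$ and $C_3$ are disjoint.

The graph $G\setminus C$ is the union of these two paths, the edge $a$, and the cycles $C_4,\dots,C_k$. Each path closes up through $a$ and those cycles. So $G\setminus C$ is 2-edge-connected, a contradiction.

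### 4.4 The case $k=2$

Now every decomposition of $P$ has exactly two cycles, one containing $e$ and the other containing $f$. In particular the light cycles of $P$ are even.

Every proper 2-colouring of the light edges gives a decomposition, so it gives $e$ and $f$ different colours. Hence $e$ and $f$ lie on the same light cycle. So all light cycles of $G$ are even, and $G$ has no obstruction.

We claim that $P$ has a twin. Otherwise Lemma 5 gives a removable cycle of $P$ avoiding a chosen vertex $x$. It contains $e$ or $f$, since otherwise it is removable in $G$. By Lemma 6 it extends to a decomposition. Two further cycles pass through $x$, contradicting $k=2$.

Since $G$ is prime, the twin contains exactly one of $e,f$. It is not a digon, as that would give a light triangle in $G$. So it gives a 4-cycle of $G$ with three light edges and one heavy edge $b$.

Suppose that no removable cycle avoids $b$. Since $G$ contains no $K$, everything above applies with $b$ in place of $a$. In particular, the two edges created by deleting $b$ and suppressing its ends receive different colours in a proper 2-colouring of the light edges. But they are the first and third edges of a light path, which is impossible.

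So there is a removable cycle $D$ avoiding $b$, and by assumption it contains $a$. The graph $G\setminus D$ is not a cycle, since the ends of $b$ have degree three. Suppress its vertices of degree two and mark the edges so created. Apply Proposition 4, avoiding the edge that contains $a$.

We obtain an alternating cycle $C$ avoiding $a$, with no light edge in common with $D$. Its remainder in the smaller pair is connected and meets $D$, and both sides of each of its bridges meet $D$. Restoring $D$ shows that $G\setminus C$ is 2-edge-connected. This contradiction proves $A(n)$, and with it Theorem 3. ∎

## 5. Consequences

**Proof of Theorem 1.** A cut with at most two light edges splits at most one of the two light cycles. So one of its sides lies within a single light cycle. Each vertex of that side contributes a heavy edge to the cut. It follows that $G$ is prime.

A copy of $K$ contains an entire light cycle, and hence an end of every heavy edge. So Theorem 3 applies to every $a\in M$. ∎

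**Proof of Theorem 2.** The weighted Petersen graph is well known to be a minimal contra pair. Conversely, let $(G,w)$ be one. We recall the reduction to permutation graphs from [1].

Let $a=xy$ have weight 2, and take a faithful cover of $G-a$. Choose a minimal subfamily whose union connects $x$ to $y$. If the cover had any further cycle, deleting the weight-1 edges of that cycle would leave $G$ bridgeless. So the whole cover is a chain. Only consecutive cycles meet, $x$ lies only on the first, and $y$ lies only on the last.

Hence $x$ and $y$ are each incident with two edges of weight 1. By parity, every vertex is incident with an edge of weight 2. Since $a$ was arbitrary, the edges of weight 2 form a perfect matching $M$.

Colour the cycles of the chain alternately red and blue. The two light edges at a vertex then have different colours, except at $x$ and $y$. So a light cycle is odd exactly when it contains one of $x,y$ but not the other.

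If all light cycles were even, a proper 2-colouring of the light edges would give a faithful cover of $G$. So there are exactly two odd light cycles, and $a$ joins them. This holds for every $a\in M$, so $(G,M)$ is a cycle permutation graph. It has no removable cycle, and by Theorem 1 it is the Petersen graph. ∎

**Corollary 8.** *Let $G$ be a cyclically 5-edge-connected cubic graph of order at least six, other than the Petersen graph. For every perfect matching $M$ and every $a\in M$, there is a removable cycle avoiding $a$.*

*Proof.* The pair is prime. A copy of $K$ is left by at most four edges, so at most two vertices lie outside it. If these were the ends of $a$, then $rv$ would be a heavy edge and $vpr$ would be a triangle, contradicting primeness. So Theorem 3 applies. ∎
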